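\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\surf}{\Sigma_{g,1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The Birman-Hilden inclusion in twisted homology]{The Birman-Hilden inclusion in twisted homology, without Harer stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bianchi proved that the Birman-Hilden inclusion $\phi\colon\Br_{2g+1}\to\Gamma_{g,1}$ vanishes in homology with coefficients in $H_1(\surf)$, in degrees up to about $\frac23g$. We give an elementary proof, which uses no surface bundles and replaces Harer's stability theorem by the fact that $\Gamma_{3,1}$ is perfect. The proof works in all degrees up to $g-3$.
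\end{abstract}

\maketitle

\section{Introduction}
The surface $\surf$ of genus $g$ with one boundary component is a double cover of the disc, branched at $2g+1$ points. Lifting homeomorphisms of the disc gives the Birman-Hilden inclusion $\phi\colon\Br_{2g+1}\to\Gamma_{g,1}$ of the braid group into the mapping class group \cite{BH}.

With constant coefficients, $\phi$ vanishes in stable homology of positive degree, by work of Song and Tillmann \cite{SongTillmann} and of Segal and Tillmann \cite{SegalTillmann}. For coefficients in the symplectic representation $\cH=H_1(\surf;\Z)$, Bianchi \cite[Theorem 1.2]{Bianchi} proves the following.

\begin{thm}[Bianchi]
\label{thm:Bianchi}
If $k\leq\frac23g-\frac23-1$, then
\[
 \phi_*\colon H_k(\Br_{2g+1};\phi^*\cH)\to H_k(\Gamma_{g,1};\cH)
\]
is the zero map.
\end{thm}

His proof identifies both groups with relative homology groups of surface bundles. He constructs a vertical vector field on the family of hyperelliptic curves, and uses it to factor $\phi_*$ through $H_{k+1}(\Gamma_{g,2},\Gamma_{g,1})$. This group vanishes by Harer's stability theorem \cite{Harer}, in the improved range of \cite{Boldsen,RW}.

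We show that none of these tools is needed, and that the vanishing continues beyond the stable range.

\begin{thm}
\label{thm:main}
The map $\phi_*\colon H_k(\Br_{2g+1};\phi^*\cH)\to H_k(\Gamma_{g,1};\cH)$ is zero for $k\leq g-3$.
\end{thm}

This contains theorem \ref{thm:Bianchi}, because $2g\geq 3k+5$ implies $g>k+2$ when $k\geq0$. Bianchi's argument in fact reaches $k\leq\frac23g-1$; we recover this range too, in subsection \ref{subsec:low}.

The idea is to write down generators for the source of $\phi_*$, and to observe that each has a factor of degree $0$ or $1$ which dies in the mapping class group of a subsurface. We quote only two homology computations: that of the braid groups with constant coefficients $\F$, and $H_1(\Gamma_{3,1};\Z)=0$. The following result allows us to work modulo $2$.

\begin{thm}
\label{thm:torsion}
Multiplication by $2$ annihilates $H_*(\Br_{2g+1};\phi^*\cH)$.
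\end{thm}

The second theorem of \cite{Bianchi} is this statement with $4$ in place of $2$, and the sharp form is due to Callegaro and Salvetti \cite{CS}. We prove it by the standard ``centre kills'' argument, which is applied rationally to the same representation in \cite{BDPW}.

Several other ingredients have earlier sources. The description of $\cH\otimes\F$ by permutations goes back to Arnold \cite{Arnold}. Lemma \ref{lem:generators} is a form of a splitting due to Goryunov \cite{Goryunov} and Vassiliev \cite{Vassiliev}, used in \cite{Bianchi,CS} to study torsion; we include a short proof, close to the one in \cite{CS}. Finally, perfectness of mapping class groups is also what makes the argument of \cite{SongTillmann} work, and B\"odigheimer and Tillmann \cite[Section 6]{BT} use it to kill unstable classes with constant coefficients.

\section{Preliminaries}
We fix notation and state the classical results that we use.

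\subsection{Braid groups}
We view $\Br_{m+1}$ as the mapping class group of a disc with marked points $0,\dots,m$ on a line. The generator $\sigma_i$ is the half twist along the segment from $i-1$ to $i$. Put
\[
 b_1=\sigma_1^2,\qquad b_i=\sigma_ib_{i-1}\sigma_i\quad(2\leq i\leq m).
\]
In $b_i$ the strand $i$ goes once around the strands $0,\dots,i-1$, and these braids commute with each other. The \emph{full twist} $t_m$ is the Dehn twist about a circle enclosing $0,\dots,m$. It is central in $\Br_{m+1}$ and has the well-known expressions
\begin{equation}
\label{eq:twist}
 t_m=b_1\cdots b_m=(\sigma_1^2\sigma_2\cdots\sigma_m)^m.
\end{equation}

\begin{thm}[Fuks]
\label{thm:Fuks}
If $2d\leq l\leq m$, then every class in $H_d(\Br_m;\F)$ comes from the subgroup $\Br_l$ of braids on the last $l$ strands.
\end{thm}

Indeed, under juxtaposition $\bigoplus_mH_*(\Br_m;\F)$ is a polynomial ring on classes in $H_{2^i-1}(\Br_{2^i};\F)$, $i\geq0$ (see \cite{Fuks,Cohen}), and $2^i\leq2(2^i-1)$ for $i\geq1$.

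\subsection{Mapping class groups}
The group $\Gamma_{g,1}$ consists of the isotopy classes of homeomorphisms of $\surf$ fixing the boundary pointwise. We use the same letter for a curve and its homology class. The Dehn twist $D_a$ acts on $\cH$ by $u\mapsto u+\langle a,u\rangle a$, where $\langle\,,\rangle$ is the intersection form.

\begin{thm}[{\cite[Theorem 5.2]{FM}}]
\label{thm:perfect}
The group $\Gamma_{3,1}$ is perfect.
\end{thm}

The reason is that $\Gamma_{3,1}$ is generated by the twists about non-separating curves. These are all conjugate, and the lantern relation equates a product of three of them with a product of four.

\subsection{Homology of groups}
Let $G$ be a group and let $R$ be $\Z$ or $\F$. Suppose that a subgroup $K$ fixes an element $u$ of an $R[G]$-module $M$. The inclusion of $K$ and the map $R\to M$, $1\mapsto u$, induce a map $H_*(K;R)\to H_*(G;M)$, which we write $x\mapsto x\otimes u$.

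For any $a\in G$, conjugation by $a$ on $G$ together with the action of $a$ on $M$ induces the identity of $H_*(G;M)$ \cite[III.8.1]{Brown}. We refer to this as \emph{conjugation invariance}.

If $x$ and $y$ are mod $2$ homology classes of two commuting subgroups of $G$, we write $xy\in H_*(G;\F)$ for the image of their cross product under multiplication. For instance, commuting elements $a,b$ have classes $[a],[b]$ of degree $1$ and give a torus class $[a][b]=[b][a]\in H_2(G;\F)$. This is a linear function of the class of $b$ in the first mod $2$ homology of the centraliser of $a$. It vanishes if $b$ is a power of $a$, since $H_2(\Z;\F)=0$.

\section{The map $\phi$ and the torsion property}
\label{sec:phi}
Consider the double cover of the disc by $\surf$, branched at the points $0,\dots,2g$, with deck involution $J$. A homeomorphism representing a braid has a unique lift fixing $\partial\surf$, and this defines $\phi$. We have $\phi(\sigma_i)=D_{c_i}$, where $c_i$ is the preimage of the segment from $i-1$ to $i$ \cite[Section 9.4]{FM}. Consecutive curves $c_i$ meet once, other pairs are disjoint, and $c_1,\dots,c_{2g}$ is a basis of $\cH$. From now on we omit $\phi^*$ from the coefficients.

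\begin{lem}
\label{lem:lift}
Let $E$ be a smaller disc containing $2h+1$ marked points, and let $Y\cong\Sigma_{h,1}$ be its preimage. If a homeomorphism representing a braid is the identity on $E$, then its lift restricts on $Y$ to the identity or to $J$. For the Dehn twist about a circle just outside $\partial E$, the restriction is $J$.
\end{lem}
\begin{proof}
The restriction to $Y$ is a deck transformation. The circle encloses an odd number of branch points, so its preimage is connected and a full turn along it lifts to a half turn.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:torsion}]
By lemma \ref{lem:lift}, the central element $t_{2g}$ acts on $\cH$ as $J$ does. Since $J$ reverses each $c_i$, this action is $-1$. By conjugation invariance, $-1$ is the identity of $H_*(\Br_{2g+1};\cH)$.
\end{proof}

\section{Braids with a distinguished strand}
Let $A_m\subset\Br_{m+1}$ be the subgroup of braids whose permutation fixes $0$. Replacing the strand $0$ by two parallel strands gives a homomorphism $\kappa\colon A_m\to A_{m+1}$, with $\kappa(b_i)=b_{i+1}$ for $i\geq1$ and $\kappa(\sigma_i)=\sigma_{i+1}$ for $i\geq2$. We need generators for the homology of $A_m$, and one relation.

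\begin{lem}
\label{lem:generators}
The space $H_j(A_m;\F)$ is spanned by the classes $[b_1]\cdots[b_r]\,z$, where $0\leq r\leq\min(j,m)$ and $z\in H_{j-r}(\langle\sigma_{r+2},\dots,\sigma_m\rangle;\F)$.
\end{lem}
\begin{proof}
The unordered configuration spaces $C_m(\C)$ and $C_m(\C^*)$ are classifying spaces for $\Br_m$ and $A_m$ \cite{FN}. The complement of the second in the first consists of the configurations containing $0$. It is a closed submanifold of codimension $2$ with trivial normal bundle, homeomorphic to $C_{m-1}(\C^*)$. The exact sequence of the pair therefore reads
\[
 H_{j-1}(A_{m-1};\F)\to H_j(A_m;\F)\to H_j(\Br_m;\F).
\]
The first map adds a point running along a small circle around $0$, so it is $y\mapsto[b_1]\,\kappa_*(y)$. The second forgets the strand $0$, and is split by the subgroup $\langle\sigma_2,\dots,\sigma_m\rangle$. The lemma follows by induction on $m$, starting from the trivial group $A_0$.
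\end{proof}

Let $\eps=\sigma_2^2\sigma_3\cdots\sigma_7\in A_8$. This braid involves only the seven strands $1,\dots,7$, and by \eqref{eq:twist} the full twist on these strands is $\eps^6$.

\begin{lem}
\label{lem:torus}
In $H_2(A_8;\F)$ we have $[b_1][b_2]=[\eps][t_8]=[\eps][t_8\eps^6]$.
\end{lem}
\begin{proof}
The centraliser of $b_1$ contains $b_2,\sigma_3,\dots,\sigma_8$. As $b_i=\sigma_ib_{i-1}\sigma_i$, the elements $b_2,\dots,b_8$ have the same class in its first mod $2$ homology. Hence
\[
 [b_1][t_8]=[b_1][b_1]+7\,[b_1][b_2]=[b_1][b_2].
\]
Both $\eps$ and $\sigma_2\cdots\sigma_8$ are products of seven conjugates of $\sigma_2$ in $A_8$, so $\rho=b_1\sigma_2\cdots\sigma_8$ has class $[b_1]+[\eps]$ in $H_1(A_8;\F)$. Since $t_8=\rho^8$ is central,
\[
 0=[\rho][t_8]=[b_1][t_8]+[\eps][t_8].
\]
This proves the first equality, and the second holds because $[\eps][\eps^6]=0$.
\end{proof}

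\section{Vanishing of $\phi_*$}
Fix $0\leq k\leq g-3$ and put $V=\cH\otimes\F$. We first reduce theorem \ref{thm:main} to a statement about the generators of lemma \ref{lem:generators}. We then kill those with $r\leq1$ using a spare handle, and those with $r\geq2$ using a subsurface of genus $3$.

\subsection{Reduction to the generators}
Let $P$ be the permutation module of $\Br_{2g+1}$ over $\F$, with basis $e_0,\dots,e_{2g}$. The assignment $c_i\mapsto e_{i-1}+e_i$ identifies $V$ with the submodule of vectors with coordinate sum zero; it is equivariant by the formula for Dehn twists. Since $2g+1$ is odd, the map $e_i\mapsto e_i+(e_0+\dots+e_{2g})$ is an equivariant retraction $P\to V$. It sends $e_0$ to the $A_{2g}$-invariant vector
\[
 v=e_1+\dots+e_{2g}=c_2+c_4+\dots+c_{2g}.
\]
Note that $\langle c_1,v\rangle=1$, while $\langle c_i,v\rangle=0$ for $i\geq2$.

By Shapiro's lemma, $x\mapsto x\otimes e_0$ is an isomorphism $H_*(A_{2g};\F)\to H_*(\Br_{2g+1};P)$. Hence the first map in the following commutative diagram is onto:
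\[
\begin{tikzcd}
 H_{k+1}(A_{2g};\F)\ar[r,two heads,"\otimes v"] & H_{k+1}(\Br_{2g+1};V)\ar[r,two heads,"\partial"]\ar[d,"\phi_*"] & H_k(\Br_{2g+1};\cH)\ar[d,"\phi_*"]\\
 & H_{k+1}(\Gamma_{g,1};V)\ar[r,"\partial"] & H_k(\Gamma_{g,1};\cH).
\end{tikzcd}
\]
Here $\partial$ is the connecting map of $0\to\cH\xrightarrow{2}\cH\to V\to0$, and the upper one is onto by theorem \ref{thm:torsion}.

It thus suffices to prove that $\phi_*(x\otimes v)=0$ for each generator $x=[b_1]\cdots[b_r]\,z$ of degree $k+1\leq g-2$. The degree of $z$ is at most $g-2-r$, so by theorem \ref{thm:Fuks} it comes from the last $2g-4-2r$ strands. We may therefore assume that
\begin{equation}
\label{eq:x}
 x=[b_1]\cdots[b_r]\,z,\qquad r\leq g-2,\qquad z\in H_*(\langle\sigma_{2r+6},\dots,\sigma_{2g}\rangle;\F).
\end{equation}

\subsection{The generators with $r\leq1$}

\begin{lem}
\label{lem:handle}
Let $R$ be $\Z$ or $\F$, and let $I\subset\{1,\dots,2g\}$ be such that the surface $S=\surf\setminus\bigcup_{i\in I}c_i$ has positive genus. If $u\in\cH\otimes R$ satisfies $\langle c_i,u\rangle=0$ for all $i\in I$, then $\phi_*(y\otimes u)=0$ for all $y\in H_*(\langle\sigma_i:i\in I\rangle;R)$.
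\end{lem}
\begin{proof}
The surface $S$ is connected, because the complement of all $2g$ curves is a dense annulus. By duality $u$ comes from $H_1(S;R)$, which is spanned by non-separating simple closed curves since $S$ has positive genus. So we may assume that $u$ is such a curve $a$. Choose a curve $a'\subset S$ with $\langle a,a'\rangle=1$, so that $a=D_a(a')-a'$. The twist $D_a$ commutes with $\phi(\sigma_i)$ for $i\in I$, and conjugation invariance gives $\phi_*(y\otimes D_a(a'))=\phi_*(y\otimes a')$.
\end{proof}

The lemma applies to every $I\subset\{1\}\cup\{6,\dots,2g\}$, as then $S$ contains $c_3$ and $c_4$. For $r=0$ we take $I=\{6,\dots,2g\}$ and get $\phi_*(z\otimes v)=0$.

For $r=1$, let $W\subset V$ be the span of $v$ and $c_1$. It is preserved by $\sigma_1$ and fixed pointwise by $\sigma_6,\dots,\sigma_{2g}$. In $H_1(\langle\sigma_1\rangle;W)$ we have
\[
 [\sigma_1^2]\otimes v=[\sigma_1]\otimes(v+\sigma_1v)=[\sigma_1]\otimes c_1.
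\]
Taking the cross product with $z$ gives $x\otimes v=([\sigma_1]\,z)\otimes c_1$. This maps to zero by the lemma, with $I=\{1\}\cup\{6,\dots,2g\}$.

\subsection{The generators with $r\geq2$}
Now $r+6\leq2g$, so $\kappa^{r-2}$ maps $A_8$ into $A_{r+6}\subset A_{2g}$. Its image commutes with the group
\[
 K=\langle b_1,\dots,b_{r-2},\sigma_{r+8},\dots,\sigma_{2g}\rangle.
\]
Since $2r+6\geq r+8$, by \eqref{eq:x} we can write $x=\kappa^{r-2}_*([b_1][b_2])\,y$ with $y\in H_*(K;\F)$.

Let $E$ be a round disc containing exactly the seven marked points $r-1,\dots,r+5$, and let $Y\cong\Sigma_{3,1}$ be its preimage. The elements of $K$ lift to the identity on $Y$, being products of twists about curves $c_i$ disjoint from $Y$. The lift of $\eps'=\kappa^{r-2}(\eps)$ is supported in $Y$.

The braid $\kappa^{r-2}(t_8)=t_{r+6}t_{r-2}^{-1}$ is a product of twists about circles disjoint from $E$, and $\kappa^{r-2}(\eps^6)$ is the twist about a circle just outside $\partial E$. By lemma \ref{lem:lift}, one of $\kappa^{r-2}(t_8)$ and $\kappa^{r-2}(t_8\eps^6)$ lifts to the identity on $Y$; call it $t'$. In either case lemma \ref{lem:torus} gives
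\[
 x=[\eps']\,y',\qquad\text{where } y'=[t']\,y\in H_*(\langle t',K\rangle;\F).
\]
The whole group $\langle t',K\rangle$ lifts to the identity on $Y$, so its image under $\phi$ commutes with all mapping classes supported in $Y$. Multiplication thus defines a homomorphism
\[
 \Gamma_{3,1}\times\langle t',K\rangle\to\Gamma_{g,1}.
\]
Both factors fix $v$: the first because $v$ is orthogonal to the basis $c_r,\dots,c_{r+5}$ of $H_1(Y;\F)$, the second because it lies in $A_{2g}$. The resulting map
\[
 H_*(\Gamma_{3,1}\times\langle t',K\rangle;\F)\to H_*(\Gamma_{g,1};V)
\]
sends $[\phi(\eps')]\times y'$ to $\phi_*(x\otimes v)$. But $[\phi(\eps')]$ lies in $H_1(\Gamma_{3,1};\F)$, which is zero by theorem \ref{thm:perfect}. Theorem \ref{thm:main} is proved. \qed

\subsection{Degrees $0$ and $1$}
\label{subsec:low}
If $2\leq k\leq\frac23g-1$, then $k\leq g-3$. To cover the whole range $k\leq\frac23g-1$, it remains to see that $\phi_*$ vanishes for $k\leq1$ whenever $g\geq2$. For $k=0$ this is lemma \ref{lem:handle} with $R=\Z$ and $I=\emptyset$.

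A class of degree $1$ is represented by a cycle $\sum_i[\sigma_i]\otimes u_i$, where $u_i\in\cH$ and
\[
 0=\sum_i(\sigma_iu_i-u_i)=\sum_i\langle c_i,u_i\rangle c_i.
\]
Hence $\langle c_i,u_i\rangle=0$ for every $i$, and lemma \ref{lem:handle} with $I=\{i\}$ kills the $i$-th term.

\end{document}
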